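# Tight Convergence Bounds for Greedy++ and the Dense Decomposition Vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harb, Quanrud and Chekuri showed that the iterative peeling algorithms Greedy++ and SuperGreedy++ converge to the dense decomposition vector. For graphs, their bound for Euclidean error $\epsilon$ is $\tilde O(mn^2/\epsilon^2)$ iterations. We improve this to $O(\min\{\lambda m/\epsilon^2,\ \Delta n^{3/2}/\epsilon\})$, where $\lambda$ is the maximum density and $\Delta$ is the maximum degree. The bound extends to supermodular functions and is tight for weighted graphs.

We also settle the conjecture of Boob et al. that Greedy++ finds a $(1-\epsilon)$-approximate densest subgraph in $O(1/\epsilon^2)$ iterations. The conjecture is false, even for simple graphs, but only by a logarithmic factor. The worst-case number of iterations over weighted graphs is $\Theta(\log(1+\epsilon n)/\epsilon^2)$ for all $n\ge 8$ and $\epsilon\le 1/240$. In particular, the factor $\Delta/\lambda$ in the best previous bound is unnecessary.

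## 1 Introduction

This paper determines how quickly iterative peeling converges, both to a densest subgraph and to the full dense decomposition.

**Densest subgraph and supermodularity:** Let $G=(V,E)$ be a graph with $n$ vertices and non-negative edge weights of total $m$. Weighted graphs may have loops, while *simple* means unweighted with no loops or parallel edges. Let $f(S)$ be the weight of the edges inside $S$. The densest subgraph problem (DSG) asks for a set attaining $\lambda=\max_{S\neq\emptyset} f(S)/|S|$.

The densest supermodular set problem (DSS) asks the same question for any nonzero monotone supermodular $f:2^V\to\mathbb R_+$ with $f(\emptyset)=0$. Write $f(X\mid A)=f(X\cup A)-f(A)$. We use three parameters:
$$\Delta=\max_v f(v\mid V-v),\qquad \Gamma=\sum_v f(v\mid V-v)-f(V),\qquad c_f=\max_{S:f(S)>0}\frac{\sum_{v\in S}f(v\mid S-v)}{f(S)}.$$
For graphs, $\Delta$ is the maximum degree, $\Gamma\le m$ and $c_f\le2$. For hypergraphs of rank $r$ we have $c_f\le r$.

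**Greedy and Greedy++:** Repeatedly deleting a vertex of minimum degree gives a $1/2$-approximation for DSG [Cha00]. Greedy++, due to Boob et al. [B+20], repeats this peeling and adds to each degree a load accumulated in earlier iterations. They conjectured that $O(1/\epsilon^2)$ iterations give a $(1-\epsilon)$-approximation.

Chekuri, Quanrud and Torres [CQT22] generalized the algorithm to SuperGreedy++ for DSS and proved a bound of $O(\frac{\Delta}{\lambda}\cdot\frac{\log n}{\epsilon^2})$ iterations. To our knowledge this is still the best bound (see the recent account in [GT26]). The ratio $\Delta/\lambda$ can be of order $n$.

**Dense decomposition and Frank-Wolfe:** Repeatedly contracting the maximal densest set assigns a density $b^*_v$ to each $v\in V$. The vector $b^*$ is the minimum-norm base of $f$ [Fuj80, HQC22]. Harb, Quanrud and Chekuri [HQC23] interpreted SuperGreedy++ as a noisy Frank-Wolfe method and deduced that its average load vector $b^{(T)}$ after $T$ iterations tends to $b^*$. Their bound on the Euclidean error is of order $\sqrt{\log T/T}$, and for graphs it gives $\tilde O(mn^2/\epsilon^2)$ iterations. The extensions in [HYC25, CM25] have the same dependence on $T$.

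For Frank-Wolfe on a polytope, rates of order $1/T$ with instance-dependent constants are known [BLO12, Har26a, Har26b]. Lower bounds are known for the related greedy tree packing algorithm [dVC24, AK25]. Other algorithms for DSG have better guarantees than Greedy++ [HQC22, CQT22, GT26]; our subject is Greedy++ itself.

### 1.1 Contributions of the paper

All our upper and lower bounds hold for every way of breaking ties. The first result improves the main theorem of [HQC23].

**Theorem 1.** *For every instance of DSS and every $T\ge1$, SuperGreedy++ satisfies*
$$\|b^{(T)}-b^*\|_2\le\min\left\{\sqrt{\frac{2\lambda\Gamma}{T}},\ \frac{\Delta n^{3/2}}{\sqrt{12}\,T}\right\}.$$
*Conversely, for all $n\ge6$ and $T\ge2$ there is a weighted graph on at most $n$ vertices with $\Delta=O(\lambda)$ and $\|b^{(T)}-b^*\|_2=\Omega(\lambda\min\{\sqrt{n/T},\,n^{3/2}/T\})$.*

Since $\Gamma\le m\le\lambda n$ for graphs, the two bounds match on these instances. For simple graphs $\lambda<n/2$, so the first term alone improves [HQC23] by a factor of at least $n$.

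The second result gives relative guarantees that, for graphs, do not depend on the degrees. Let $H_n$ denote the $n$-th harmonic number.

**Theorem 2.** *Let $0<\epsilon<1$.*

1. *On any weighted graph, if $T\ge 32\ln(1+\epsilon n)/\epsilon^2$, then Greedy++ returns a $(1-\epsilon)$-approximate densest subgraph, and $b^{(T)}_v\le(1+\epsilon)b^*_v$ for every $v$.*
2. *On any weighted graph, if $b_v^*>0$ and $T\ge16H_n\ln(m/b^*_v)/\epsilon^2$, then $b^{(T)}_v\ge(1-\epsilon)b^*_v$.*
3. *For DSS, SuperGreedy++ returns a $(1-\epsilon)$-approximation once $T\ge\min\{4c_f\ln n,\ 16\frac{\Delta}{\lambda}\ln(1+\epsilon n)\}/\epsilon^2$.*

The third result shows that part 1 is optimal, and it refutes the conjecture of [B+20].

**Theorem 3.** *There is an absolute constant $c>0$ for which the following hold.*

1. *For all $n\ge8$ and $0<\epsilon\le1/240$, there is a weighted graph on at most $n$ vertices on which both conclusions of Theorem 2(1) fail for every $T<c\ln(1+\epsilon n)/\epsilon^2$.*
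2. *If also $n\ge\epsilon^{-10}$, the graph can be taken to be simple.*
3. *For each fixed $\epsilon<1/2$, there are arbitrarily large simple graphs on which Greedy++ needs $\Omega_\epsilon(\log n)$ iterations to find a $(1-\epsilon)$-approximation.*

**Remark.** On simple graphs, one iteration gives ratio $1/2$, and any better constant ratio takes $\Theta(\log n)$ iterations in the worst case. We leave three things open:

- whether the second logarithm in Theorem 2(2) is needed;
- whether the dependence on $c_f$ in Theorem 2(3) is tight;
- the exact bound for simple graphs when $\epsilon<n^{-1/10}$.

**Organization:** Section 2 gives background. Sections 3 and 4 prove the upper bounds, and Section 5 proves the lower bounds. The more technical proofs are in the appendix.

## 2 Background on dense decompositions and iterative peeling

**Dense decomposition:** Let $A_0=\emptyset$. Let $S_i$ be the maximal set $X\subseteq V\setminus A_{i-1}$ that maximizes $f(X\mid A_{i-1})/|X|$, let $\lambda_i$ be this maximum, and put $A_i=A_{i-1}\cup S_i$. The process ends with $A_k=V$. Set $b^*_v=\lambda_i$ for $v\in S_i$.

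We use the following standard facts [Fuj80, HQC23]. First, $\lambda=\lambda_1>\dots>\lambda_k$. Second, $b^*(X)\ge f(X)$ for all $X$, with equality for each $A_i$; here $x(X)=\sum_{v\in X}x_v$. Consequently
$$f(X\mid A_i)\le b^*(X)\qquad\text{for all }X\subseteq V\setminus A_i.\tag{1}$$
An element with $b^*_v=0$ has all marginal values zero. It receives no load and does not affect other elements, so we delete it in any argument that divides by $b^*_v$.

**The algorithm:** SuperGreedy++ starts with loads $w^{(0)}=0$. Iteration $t$ starts with $S=V$ and repeats the following step until $S$ is empty.

> Choose $v\in S$ with the smallest *key* $w^{(t-1)}_v+f(v\mid S-v)$. Set $w^{(t)}_v$ equal to this key and remove $v$ from $S$.

We call each set $S$ that arises a *suffix*. After $T$ iterations the algorithm returns the densest suffix it has seen, whose density we denote by $\hat\lambda$. We put $b^{(T)}=w^{(T)}/T$. Greedy++ is the case of graphs.

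When iteration $t$ is fixed we write $w=w^{(t-1)}$, $w'=w^{(t)}$ and $d=w'-w$. Thus $d_v=f(v\mid L_v)$, where $L_v$ is the set of elements peeled after $v$. Keys never increase during an iteration.

Telescoping gives $d(P)=f(P)$ for every suffix $P$, and supermodularity gives $d(X)\ge f(X)$ for every $X$. Taking $X=S_1$, we get
$$\max_v w^{(T)}_v\ge\lambda T.\tag{2}$$

## 3 Convergence to the dense decomposition vector

### 3.1 Intuition and main technical lemmas

If the elements were peeled in increasing order of their new loads, an iteration would only move load from heavier elements to lighter ones. We measure how far this is from being true. Define the *level* and the *lag* of $v$ by
$$\kappa_v=\max\{w'_u: u\text{ is peeled no later than }v\},\qquad g_v=\kappa_v-w'_v .$$
The level is the analogue of the core number. When $u$ is peeled, every remaining element has key at least $w'_u$. Hence
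$$0\le g_v\le f(v\mid V-v)-d_v,\qquad\text{and so}\qquad g_v\le\Delta,\quad \sum_v g_v\le\Gamma.\tag{3}$$

Write $u\preceq v$ if $u$ is peeled no later than $v$ and $b^*_u\ge b^*_v$. A set $U$ is *closed* if $u\in U$ and $u\preceq v$ imply $v\in U$.

**Lemma 4** [Proof in Appendix A.1]. *Every closed set $U$ satisfies $d(U)\le b^*(U)$. Consequently $\langle z,d-b^*\rangle\le0$ for every $z\in\mathbb R^V$ that is non-decreasing along $\preceq$.*

In a graph, one vertex may have a large lag, but the *average* lag is controlled by the density. This is why $\Delta$ does not appear in Theorem 2(1).

**Lemma 5** [Proof in Appendix A.2]. *Let $f$ come from a weighted graph, and let $B=\{v:b^*_v\le\mu\}$. Let $u_0\in V$, and let $J\subseteq B$ consist of vertices peeled after $u_0$. Suppose that $w'_u\ge\theta$ for $u=u_0$ and for every $u\in B\setminus J$ peeled after $u_0$. Then*
$$\sum_{v\in J}(\theta-w'_v)\le2\mu|J| .$$
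*Moreover, $g_v\le2H_nb^*_v$ for every vertex $v$.*

For general $f$, (3) gives the displayed inequality with $\Delta$ in place of $2\mu$.

### 3.2 Proof of the upper bounds in Theorem 1

Let $e^{(t)}=w^{(t)}-tb^*$, and write $e=e^{(t-1)}$ and $e'=e^{(t)}=e+d-b^*$.

**The first bound:** We have $e'_v/b^*_v=\kappa_v/b^*_v-g_v/b^*_v-t$. The vector $(\kappa_v/b^*_v-t)_v$ is non-decreasing along $\preceq$. By Lemma 4 and (3),
$$\sum_v\frac{(e'_v)^2-e_v^2}{b^*_v}\le2\sum_v\frac{e'_v}{b^*_v}(d_v-b^*_v)\le2\sum_v\frac{g_v}{b^*_v}(b^*_v-d_v)\le2\Gamma .$$
Summing over the iterations gives
$$\sum_v\frac{(b^{(T)}_v-b^*_v)^2}{b^*_v}\le\frac{2\Gamma}{T}.$$
The first bound follows because $b^*_v\le\lambda$.

**The second bound:** We control the sum of the $j$ largest errors for all $j$ at once. Invariants of this type are familiar from the carpool problem and from cup games [FW83, DS87]. Let $\phi(j)=\Delta j(n-j)/2$. We claim that $e^{(t)}(U)\le\phi(|U|)$ for all $t$ and $U$.

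Suppose the claim first fails in iteration $t$. Among the sets that maximize $e'(U)-\phi(|U|)$, choose $U$ of largest size $j$. Since $e'(V)=0$, we have $0<j<n$. For $u\in U$ and $v\notin U$, the choice of $U$ gives
$$e'_u\ge\phi(j)-\phi(j-1),\qquad e'_v<\phi(j+1)-\phi(j).$$
Therefore $e'_u-e'_v>\Delta$. On the other hand, $u\preceq v$ would imply $e'_u-e'_v\le w'_u-w'_v\le g_v\le\Delta$. So $U$ is closed, and Lemma 4 gives $e'(U)\le e(U)\le\phi(j)$, a contradiction.

The claim says that $e^{(T)}$ is majorized by the vector $(\Delta(n+1-2i)/2)_{i=1}^n$. By Karamata's inequality, $\|e^{(T)}\|_2^2\le\Delta^2n(n^2-1)/12$. Dividing by $T^2$ finishes the proof. ∎

**Remark (tree packing).** The second argument uses only two facts: $d$ is the marginal vector of an ordering, and $w'_u-w'_v\le\Delta$ whenever $u$ precedes $v$. Greedy tree packing on an unweighted graph with $m$ edges has both properties with $\Delta=1$. Here $f(X)=r(E)-r(E\setminus X)$ for the graphic rank function $r$, and the edges are ordered by load. By [HQC23], $b^*$ is then Thorup's ideal load vector. So $O(m^{3/2}/\epsilon)$ trees give Euclidean error $\epsilon$, complementing the $\tilde O(m/\epsilon^2)$ bound proved there.

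## 4 Relative guarantees for Greedy++ and SuperGreedy++

We again bound the sum of the $j$ largest loads. This time we allow each load to grow slightly faster than its ideal rate, which permits a much lower barrier.

**Lemma 6.** *Let $0<\epsilon\le1$, $\mu>0$ and $B=\{v:b^*_v\le\mu\}$. Put $\rho=2\mu$ for graphs and $\rho=\Delta$ for general $f$. Suppose that $d(P\cap B)\le\nu|P\cap B|$ for every suffix $P$ of each of the first $T$ iterations. Then*
$$\max_{v\in B}w^{(T)}_v\le(1+\epsilon)\nu T+\frac{4\rho\ln(1+\epsilon n)}{\epsilon}.$$

*Proof.* Define
$$x^{(t)}_v=w^{(t)}_v-(1+\epsilon)\nu t,\qquad a_i=4\rho\sum_{s=i}^n\frac1{1+\epsilon s}.$$
Since $a_1\le4\rho\ln(1+\epsilon n)/\epsilon$, it suffices to show that $x^{(t)}(U)\le a_1+\dots+a_{|U|}$ for all $U\subseteq B$ and $t\le T$.

Suppose this first fails in iteration $t$. Let $U$ have the largest violation, and put $p=|U|\ge1$. Let $u_0$ be the first element of $U$ to be peeled. Let $J$ be the set of elements of $B\setminus U$ peeled after $u_0$, and put $j=|J|$.

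Comparing $U$ with $U-u$ and with $U\cup J$ shows that
$$x^{(t)}_u\ge a_p\ \ (u\in U),\qquad x^{(t)}(J)\le a_{p+1}+\dots+a_{p+j}.$$
Apply Lemma 5, or (3) for general $f$, with $\theta=a_p+(1+\epsilon)\nu t$. This gives
$$\sum_{i=1}^j(a_p-a_{p+i})\le\rho j.\tag{4}$$

Suppose that $j>\epsilon p$. Then $1+\epsilon s<2j$ for all $s\le p+j-1$, so $a_p-a_{p+i}>2\rho i/j$ for $1\le i\le j$. The left side of (4) then exceeds $\rho(j+1)$, which is impossible. Hence $j\le\epsilon p$.

Now $U\cup J$ is the intersection of $B$ with the suffix that starts at $u_0$. Therefore
$$d(U)\le d(U\cup J)\le\nu(p+j)\le(1+\epsilon)\nu p.$$
Thus $x^{(t)}(U)\le x^{(t-1)}(U)$, contradicting the choice of $t$. ∎

**Proof of Theorem 2(1):** Fix $v$ with $b_v^*>0$, and take $\mu=b^*_v$. Supermodularity and (1) give
$$d(P\cap B)\le f(P\cap B\mid V\setminus B)\le\mu|P\cap B|,$$
so we may take $\nu=\mu$. Lemma 6 with $\epsilon/2$ in place of $\epsilon$ yields
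$$b^{(T)}_v\le\Big(1+\frac\epsilon2\Big)\mu+\frac{16\mu\ln(1+\epsilon n)}{\epsilon T}\le(1+\epsilon)\mu .$$

For the returned set, take $\mu=\lambda$, so that $B=V$. Since $d(P)=f(P)\le\hat\lambda|P|$, we may take $\nu=\hat\lambda$. Lemma 6 with $\epsilon/2$, together with (2), gives $\lambda\le(1+\epsilon/2)\hat\lambda+\epsilon\lambda/2$. Hence $\hat\lambda\ge(1-\epsilon)\lambda$. ∎

**Extension to SuperGreedy++:** The last paragraph, with $\rho=\Delta$, proves the second bound in Theorem 2(3). For the first bound we use the exponential potential of the multiplicative weights method, which also underlies [CQT22]. The new step is to charge the error to the suffixes rather than to $\Delta$.

Let $C_\theta=\{v:\kappa_v>\theta\}$, which is a suffix or is empty. For $v\in C_\theta$, the value $\kappa_v$ is the key of an element of $C_\theta$ that was peeled while $v$ was still present. Hence $\kappa_v-w_v\le f(v\mid C_\theta-v)$, and
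$$d(C_\theta)\le\hat\lambda|C_\theta|,\qquad \sum_{v\in C_\theta}(\kappa_v-w_v)\le c_f\hat\lambda|C_\theta| .$$
Put $\eta=\epsilon/(2c_f\hat\lambda)$ and $Z=\sum_v\exp(\eta\kappa_v)$. Integrating both inequalities against $\eta\exp(\eta\theta)\,d\theta$ over $\mathbb R$ gives
$$\sum_vd_v\exp(\eta\kappa_v)\le\hat\lambda Z,\qquad\sum_v(\kappa_v-w_v)\exp(\eta\kappa_v)\le c_f\hat\lambda Z.$$

Let $\Phi(w)=\sum_v\exp(\eta w_v)$. By convexity and $w'\le\kappa$, we obtain
$$\Phi(w')-\Phi(w)\le\eta\hat\lambda Z,\qquad \Phi(w)\ge(1-\eta c_f\hat\lambda)Z=(1-\epsilon/2)Z.$$
So each iteration multiplies $\Phi$ by at most $1+\eta\hat\lambda/(1-\epsilon/2)$. If $T\ge4c_f\ln n/\epsilon^2$, then (2) gives
$$\lambda\le\frac{\hat\lambda}{1-\epsilon/2}+\frac{\ln n}{\eta T}\le\hat\lambda\Big(\frac1{1-\epsilon/2}+\frac\epsilon2\Big)\le\frac{\hat\lambda}{1-\epsilon}.\qquad∎$$

Theorem 2(2) follows from a similar potential argument, given in Appendix A.3.

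## 5 Lower bounds

### 5.1 A graph on which peeling oscillates

We build a graph whose edges between "blocks" are charged to their two endpoints in alternate iterations. While this lasts, Greedy++ in effect splits every edge evenly. The optimal assignment is not even, and the oscillation prevents the algorithm from finding it.

Fix integers $h,\ell\ge1$ and $q\ge2$, and reals $M>0$ and $0<\beta\le M/(48\ell)$. Put
$$\delta=\frac M{12},\qquad \sigma=\frac{4\beta}{h\ell},\qquad T_0=\frac{M}{4\sigma}=\frac{Mh\ell}{16\beta}.$$

Take the complete binary tree with levels $0,\dots,h$ and replace each of its nodes by a path of $\ell$ nodes. Join the last node of each path to the first nodes of its two child paths. The resulting rooted tree has $(2^{h+1}-1)\ell$ nodes, and each node $x$ has $k_x\le3$ neighbors.

The graph $D$ has a *block* of $q$ vertices for each node $x$.

- A block of odd depth is a *clique block*: its vertices form a clique with edge weight $M/(q-1)$.
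- A block of even depth is a *plain block*: its vertices are pairwise non-adjacent. The root block is plain.
- Adjacent blocks are joined by a bipartite graph of *links*, in which every vertex has weighted degree $\delta$.
- Each vertex of block $x$ has a loop of weight $\pi_x$, chosen so that $\pi_x$ plus half of its non-loop degree equals
$$r_x=M-\sigma\lceil\operatorname{depth}(x)/2\rceil .$$

We have $11M/12\le M-4\beta\le r_x\le M$, and half of a non-loop degree is at most $5M/8$. Hence $0<\pi_x\le M$, and every vertex has degree at most $2M$. If a plain block $x$ is adjacent to a clique block $y$, then
$$0\le r_x-r_y\le\sigma.\tag{5}$$

**Lemma 7** [Proof in Appendix A.4]. *Every subgraph of $D$ has density at most $M-\beta$.*

**Lemma 8.** *Run Greedy++ on $D$, and let $t<T_0$. Every vertex $v$ of a plain block $x$ has $w_v^{(t)}\ge tr_x$. In particular, the vertices of the root block have key at least $tM$ throughout iteration $t$.*

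*Proof.* We show by induction that after each even iteration $t<T_0$, every vertex of every block $x$ has load exactly $tr_x$. This holds for $t=0$.

Let $t<T_0$ be odd. Consider a plain block $x$ adjacent to a clique block $y$. The keys in $x$ are always at most
$$(t-1)r_x+\pi_x+k_x\delta\le tr_x+M/8.$$
Until the first vertex of $y$ is peeled, the keys in $y$ are at least
$$(t-1)r_y+\pi_y+M\ge tr_y+3M/8.$$
By (5) and $t\sigma<M/4$, all of $x$ is peeled before any of $y$. So every link is charged to its plain endpoint. The vertices of $x$ end with load $tr_x+k_x\delta/2$. The vertices of $y$ end with loads
$$(t-1)r_y+\pi_y+\frac{iM}{q-1},\qquad i=0,\dots,q-1.$$

Now consider iteration $t+1$. If $j\ge1$ vertices of $y$ remain, one of them has index $i\le q-j$. Its key is at most
$$(t-1)r_y+2\pi_y+M+k_y\delta=(t+1)r_y .$$
A vertex of $x$ has key $(t+1)r_x$ plus the weight of its remaining links. By (5), it cannot be peeled while it still has a neighbor in $y$.

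So every link is charged to its clique endpoint, and each vertex of $y$ keeps all its links until it is peeled. The vertices of $y$ are therefore peeled in increasing order of $i$, and each ends with load $(t+1)r_y$. The vertices of $x$ end with load $(t+1)r_x$. ∎

### 5.2 Weighted graphs

In this subsection $q=2$ and the links are perfect matchings. Note that a run of Greedy++ on a disjoint union restricts to a valid run on each part.

**Proof of the lower bound in Theorem 1:** Take
$$h=1,\qquad \ell=\min\{\lfloor\sqrt{2T/3}\rfloor,\lfloor n/6\rfloor\},\qquad \beta=\frac{M\ell}{32T}.$$
Then $\beta\le M/(48\ell)$ and $T_0=2T$. Use $\lfloor n/(6\ell)\rfloor$ disjoint copies of $D$. This graph has between $n/2$ and $n$ vertices, $\lambda=\Theta(M)$ and $\Delta\le2M$.

Each copy has $3\ell$ blocks. At least $\ell/8$ of them are plain and have depth at most $\ell/4$, and these have $r_x\ge M-\beta/2$. By Lemmas 7 and 8, their vertices satisfy $b^{(T)}_v-b^*_v\ge\beta/2$. Hence $\|b^{(T)}-b^*\|_2=\Omega(\beta\sqrt n)$, which is the claimed bound. ∎

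**Proof of Theorem 3(1):** Take
$$\beta=5\epsilon M,\qquad \ell=\min\{\lfloor1/(240\epsilon)\rfloor,\lfloor n/8\rfloor\},\qquad h=\lfloor\log_2(n/\ell)\rfloor-2\ge1.$$
Add to $D$ a separate vertex $z$ with a loop of weight $M'=M-\beta/2$. The graph has at most $2^{h+2}\ell\le n$ vertices, and $\lambda=M'$.

In iteration $t<T_0$ the key of $z$ is $tM'<tM$. By Lemma 8, every suffix that contains $z$ also contains both vertices of the root block. By Lemma 7, every suffix therefore has density at most
$$\frac{M'+2(M-\beta)}{3}=M'-\frac\beta3<(1-\epsilon)\lambda.$$
Moreover, a root vertex $v$ has $b^{(t)}_v\ge M>(1+\epsilon)(M-\beta)\ge(1+\epsilon)b^*_v$.

It remains to estimate $T_0=h\ell/(80\epsilon)$. If $\ell=\lfloor n/8\rfloor$, then $T_0=\Omega(n/\epsilon)$, and $n/\epsilon\ge\ln(1+\epsilon n)/\epsilon^2$. Otherwise $\ell=\Theta(1/\epsilon)$ and $n/\ell\ge\max\{8,\epsilon n\}$, so $h=\Omega(\ln(1+\epsilon n))$. In both cases $T_0=\Omega(\ln(1+\epsilon n)/\epsilon^2)$. ∎

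### 5.3 Simple graphs

Large blocks remove the need for weights. To remove the loops, we replace them by edges to a few hubs that are shared by many copies of $D$.

**Proof of Theorem 3(2):** Let $\ell=\lfloor1/(240\epsilon)\rfloor$, and let $h$ be the largest integer with $2^hh^4\le n^{1/10}$. Then $h\ge1$ and $h=\Omega(\log n)$. Take
$$M=96h\ell^2,\qquad q=M+1,\qquad\beta=2h\ell=\frac{M}{48\ell}\ge5\epsilon M .$$
Then $\sigma=8$, $\delta=8h\ell^2$ and $T_0=3h\ell^2=\Omega(\log n/\epsilon^2)$. Clique edges have weight 1, and we use $\delta$-regular simple bipartite graphs for the links. All loop weights are integers, and so is $M'=M-\beta/2$.

*The graph.* Let $K=4M^2T_0$. Take $K$ copies of $D$ and $M$ new vertices, called hubs. Replace each loop of weight $\pi$ by edges to the first $\pi$ hubs. Add a set $Z$ of $K$ vertices, each joined to the first $M'$ hubs. This graph is simple. Its number of vertices is
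$$M+K\big(q(2^{h+1}-1)\ell+1\big)\le2^hh^4(240\ell)^9\le n.$$

*Most copies behave like $D$.* In iteration $t$, every non-hub has key at most $2Mt$. A hub gains load only if it is peeled while a non-hub remains, so its load is also at most $2Mt$. Hence, during the iterations $t<T_0$, edges are charged to hubs at most $2M^2T_0=K/2$ times in total.

It follows that in at least $K/2$ copies, no edge to a hub is ever charged to the hub in these iterations. In such a copy, every vertex is peeled before the hubs adjacent to it. Its keys are then exactly those of a run on $D$, and Lemma 8 applies.

*No suffix is dense.* Let $S$ be a suffix in an iteration $t<T_0$, and let $S'$ be its part inside the copies. Assigning each hub edge to its other endpoint and using Lemma 7, we get
$$f(S)\le(M-\beta)|S'|+M'|S\cap Z| .$$
Vertices of $Z$ have key at most $tM'<tM$. So if $S$ meets $Z$, it contains at least $K/2$ root blocks, and $|S'|\ge K\ge|S\cap Z|$. In every case $S$ has density at most $M'-\beta/4$.

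The displayed inequality holds for all sets, so $\lambda\le M'$. The set $Z$ together with its hubs shows that
$$\lambda\ge\frac{KM'}{K+M'}\ge M'-\frac1{4T_0}\ge M'-\frac\beta{24}.$$
Thus $\lambda-\hat\lambda\ge5\beta/24>\epsilon\lambda$. Finally, the root vertices of the unaffected copies have $b^{(t)}_v\ge M>(1+\epsilon)\lambda\ge(1+\epsilon)b_v^*$. ∎

Theorem 3(3) uses a simpler layered graph and is proved in Appendix A.5.

## A Proofs

### A.1 Proof of Lemma 4

Let $P_i$ be the smallest suffix that contains $U\cap A_i$, with $P_i=\emptyset$ if this set is empty. Then $P_1\subseteq\dots\subseteq P_k$ and $U\subseteq P_k$.

If $v\in P_i\cap S_i$, then the first element $u$ of $P_i$ lies in $U\cap A_i$ and satisfies $u\preceq v$. Since $U$ is closed, it follows that $U\cap S_i=P_i\cap S_i$. By (1) and supermodularity,
$$b^*(U\cap S_i)\ge f(P_i\cap S_i\mid A_{i-1})\ge f(P_i\cap A_i)-f(P_i\cap A_{i-1}).$$
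Summing over $i$ gives
$$b^*(U)\ge f(P_k)-\sum_{i=1}^{k-1}\big[f(P_{i+1}\cap A_i)-f(P_i\cap A_i)\big].$$

Let $Q_i=(P_{i+1}\setminus P_i)\cap A_i$. The $i$-th bracket equals $\sum_{v\in Q_i}f(v\mid L_v\cap A_i)$, which is at most $d(Q_i)$. The sets $Q_i$ are disjoint subsets of $P_k\setminus U$, and $d\ge0$. Hence
$$b^*(U)\ge d(P_k)-d(P_k\setminus U)=d(U).$$

For the second statement, note that the superlevel sets of $z$ are closed. So $z$ is a constant vector plus a non-negative combination of indicator vectors of closed sets. The constant contributes nothing, because $d(V)=b^*(V)$. ∎

### A.2 Proof of Lemma 5

Let $A=V\setminus B$, which is one of the sets $A_i$. For $v\in J$, let $p(v)$ be the last vertex of $\{u_0\}\cup(B\setminus J)$ that is peeled before $v$. Just before $p(v)$ is peeled, the key of $v$ is at least $w'_{p(v)}\ge\theta$.

Therefore $\theta-w'_v$ is at most the weight of the edges that join $v$ to $p(v)$ or to a vertex peeled between $p(v)$ and $v$. These intermediate vertices lie in $J\cup A$. An edge is counted only at its later endpoint, so it is counted at most once as $v$ ranges over $J$.

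Put $X=J\cup(p(J)\cap B)$, so that $|X|\le2|J|$. Every counted edge lies inside $X\cup A$ and has an endpoint in $X$. By (1), the total weight is at most
$$f(X\mid A)\le b^*(X)\le2\mu|J|.$$

For the last statement, suppose $g_v>0$. Take $\mu=b^*_v$, and let $u_0$ be a vertex peeled before $v$ with $w'_{u_0}=\kappa_v$. Consider the vertices of $B$ that are peeled after $u_0$ and have new load less than $\kappa_v$; the vertex $v$ is one of them. Let their new loads be $y_1\le\dots\le y_s$, and put $y_{s+1}=\kappa_v$. Let $\bar y_j$ be the average of $y_1,\dots,y_j$.

Applying the first statement to the first $j$ of these vertices, with $\theta=y_{j+1}$, gives $y_{j+1}-\bar y_j\le2\mu$. Thus $\bar y_{j+1}-\bar y_j\le2\mu/(j+1)$, and
$$\kappa_v\le\bar y_s+2\mu\le y_1+2\mu H_s\le w'_v+2\mu H_n.\qquad∎$$

### A.3 Proof of Theorem 2(2)

Let $\eta=\epsilon/(8H_n)$. Define
$$y^{(t)}_u=\frac{w^{(t)}_u}{b^*_u}-t,\qquad \Psi_t=\sum_ub^*_u\exp(-\eta y^{(t)}_u),$$
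so that $\Psi_0=m$. Since $y^{(t)}_u-y^{(t-1)}_u=d_u/b^*_u-1$, convexity gives
$$\Psi_{t-1}\ge(1-\eta)\Psi_t+\eta\sum_ud_u\exp(-\eta y^{(t)}_u).$$

Put $\tilde y_u=\kappa_u/b^*_u-t$. By Lemma 5, $y^{(t)}_u\le\tilde y_u\le y^{(t)}_u+2H_n$. The vector $(-\exp(-\eta\tilde y_u))_u$ is non-decreasing along $\preceq$, so Lemma 4 gives
$$\sum_ud_u\exp(-\eta y^{(t)}_u)\ge\sum_ud_u\exp(-\eta\tilde y_u)\ge\sum_ub^*_u\exp(-\eta\tilde y_u)\ge(1-2\eta H_n)\Psi_t .$$
Hence $\Psi_{t-1}\ge(1-2\eta^2H_n)\Psi_t$. As $2\eta^2H_n\le1/2$, this yields $\Psi_T\le m\exp(4\eta^2H_nT)$. Keeping only the term of $v$, we obtain
$$1-\frac{b^{(T)}_v}{b^*_v}=-\frac{y_v^{(T)}}T\le\frac{\ln(m/b^*_v)}{\eta T}+4\eta H_n\le\frac\epsilon2+\frac\epsilon2.\qquad∎$$

### A.4 Proof of Lemma 7

It suffices to split each edge between its endpoints so that every vertex receives at most $M-\beta$. Give each loop to its vertex and split all other edges evenly. A vertex of block $x$ then receives $r_x$.

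Next, for each non-root node, use the links to move an amount $\varphi$ per vertex from the parent block to the block of that node. If the node is the $i$-th on its path, take
$$\varphi=\begin{cases}(\ell+i-1)\beta&\text{on a path at level less than }h,\\(\ell-i+1)\beta&\text{on a path at level }h.\end{cases}$$
This is feasible because $\varphi\le2\ell\beta\le\delta/2$.

A node on a path at level less than $h$ sends out at least $\beta$ more than it takes in. This includes the last node of the path, which takes in $(2\ell-1)\beta$ and sends $\ell\beta$ to each child. Its vertices therefore receive at most $M-\beta$.

A node on a path at level $h$ takes in exactly $\beta$ more than it sends out. Its depth is at least $h\ell$, so $r_x\le M-\sigma h\ell/2=M-2\beta$. Its vertices also receive at most $M-\beta$. ∎

### A.5 Proof of Theorem 3(3)

**The graph:** Fix integers $k\ge2$ and $T\ge1$. Put $R=k(T+1)$ and $R_j=R-j$. For $j=0,\dots,T$, layer $j$ consists of $k^{T-j+2}$ disjoint cliques, each on vertices $v_0,\dots,v_{R_j}$.

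For $j\ge1$, the vertex $v_i$ of each clique also has $i$ edges to distinct vertices of layer $j-1$. We choose their endpoints in round-robin order, so each vertex of layer $j-1$ receives at most $\lceil R_j/(2k)\rceil\le R/k$ of them. Splitting clique edges evenly and giving the other edges to the lower layer shows that this graph has maximum density at most $R/2+R/k$.

Add a disjoint complete bipartite graph $K_{a,ka}$ with $a=R-T-1$. Its density is $R(k-1)/(k+1)$. The whole graph has $n=k^{O(T)}$ vertices.

**The run:** We claim that after iteration $t\le T$, every vertex in a layer $j\ge t$ has load $tR_j$. This holds for $t=0$. In iteration $t$, we show that the layers $T,T-1,\dots,t$ are peeled in this order, before any vertex of layer $t-1$.

Suppose that the layers above $j\ge t$ are gone and that the layers $t-1,\dots,j-1$ are intact. The vertices of these intact layers have key at least $tR_{j-1}>tR_j$. In a clique of layer $j$ from which $v_0,\dots,v_{i-1}$ have been removed, the vertex $v_{i'}$ has key $tR_j+(i'-i)$. So the next vertex peeled from the layers $t-1,\dots,j$ is some such $v_i$, and it ends with load $tR_j$. This proves the claim.

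**The output:** Throughout iteration $t$, layer $T$ has keys at least $tR_T>ta$. The degree-$a$ vertices of $K_{a,ka}$ have keys at most $ta$. So a suffix that contains an edge of $K_{a,ka}$ contains all of layer $T$, which has at least $k^2a$ vertices.

Since $K_{a,ka}$ has $ka^2$ edges, every suffix has density at most $R/2+R/k+a/k\le R/2+2R/k$. After $T=\Omega(\log n/\log k)$ iterations we therefore still have
$$\frac{\hat\lambda}\lambda\le\Big(\frac12+\frac2k\Big)\frac{k+1}{k-1}.$$
For fixed $\epsilon<1/2$, this is less than $1-\epsilon$ when $k$ is a sufficiently large constant. ∎
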